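# A short proof of Dudas's theorem on quotients of parabolic Deligne–Lusztig varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudas expressed the cohomology of the unipotent quotient of certain pieces of a parabolic Deligne–Lusztig variety in terms of a Deligne–Lusztig variety for a Levi subgroup. We give a short proof using coordinates on a single open Bruhat cell. The proof treats all factors of the braid at once and needs neither of the original length hypotheses.

## 1. Introduction

Let $P_J=U_J\rtimes L_J$ be a rational parabolic subgroup of a reductive group over a finite field. The Harish-Chandra restriction of the cohomology of a Deligne–Lusztig variety is the cohomology of its quotient by $U_J^F$.

Lusztig determined this quotient for Coxeter varieties [Lu, Corollary 2.10], and Muller recently extended his description across the boundary of their compactifications [Mu]. Digne and Michel treated further cases by cutting the variety into pieces [DM1, §8]. The general result for parabolic varieties attached to positive braids is due to Dudas [Du1, Theorem 3.11], who applied it in [Du2, Du3].

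The only proof of that theorem known to me is the original one, which has three parts.

- A non-degenerate factor of the braid is handled with the Curtis–Deodhar decomposition [Du1, §§2.3, 2.4.1, Proposition 3.2].
- A degenerate factor is handled by a separate double coset computation, which depends on a length hypothesis [Du1, Proposition 3.4, Lemmas 3.5 and 3.7].
- The combination of the two cases for several factors is sketched.

**What is new.** We enlarge the parabolic subgroup defining the variety by adjoining the degenerating reflections. The double coset defining the variety then lies in the open cell of the enlarged parabolic subgroup. Its intersection with the relevant conjugate of $P_J$ can therefore be computed one coordinate at a time. This observation replaces both the Curtis–Deodhar decomposition and the double coset computation, and there are no longer two cases to combine. It also removes the length hypotheses. As a result, the theorem now applies to every piece of an ordinary Deligne–Lusztig variety (§5).

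Several ingredients come from earlier work. Lifting a piece to $P_J\times L_I$ and normalising by Lang's theorem follows [Du1]. The group $S$ below is taken from [Du1], which follows [BR, §4]. Computing the quotient with the Lang map goes back to [Lu]. The passage to $G^r$ is a standard device; see [DMR, §2.3]. No result of [Du1] is used.

## 2. The theorem

### Setting

Let $G$ be a connected reductive group over $\overline{\mathbb F}_p$. Let $F$ be an isogeny of $G$ such that some power $F^\delta$ is a split Frobenius endomorphism over $\mathbb F_{q^\delta}$. Fix an $F$-stable maximal torus and Borel subgroup $T\subset B$, with Weyl group $W$ and roots $\Phi=\Phi^+\sqcup\Phi^-$. A set $I$ of simple reflections determines $W_I$, $\Phi_I$ and $P_I=U_I\rtimes L_I$.

Let $\dot w$ denote Tits representatives compatible with $F$; they are multiplicative when lengths add. For a simple root $\alpha$, parametrise $U_{-\alpha}$ so that the usual $\mathrm{SL}_2$ identity reads
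$$u_{-\alpha}(a)\in U_\alpha\,\alpha^\vee(a)^{-1}\dot s_\alpha\,U_\alpha\qquad(a\ne0).\tag{1}$$

Let $\Lambda$ be a commutative $\mathbb Z_\ell$-algebra, with $\ell\neq p$. Write $R\Gamma_c(X)=R\Gamma_c(X,\mathbb Z_\ell)\otimes^{\mathrm L}\Lambda$.

**The pieces.** Take sets of simple reflections $I_1,\dots,I_r$ and put $I_{r+1}=F(I_1)$. Take $w_i\in W$ with $w_i\Phi^+_{I_{i+1}}=\Phi^+_{I_i}$. The parabolic Deligne–Lusztig variety [DM2] of the braid $\mathbf b=\mathbf w_1\cdots\mathbf w_r$ is
$$\widetilde X=\{(g_iU_{I_i})_{1\le i\le r}\ :\ g_i^{-1}g_{i+1}\in U_{I_i}\dot w_iU_{I_{i+1}}\}.$$
Here and below, a term with index $r+1$ means $F$ applied to the term with index $1$.

Let $J$ be an $F$-stable set of simple reflections, and let $x_i$ have minimal length in $W_Jx_iW_{I_i}$. The *piece* $\widetilde X_{\mathbf x}\subset\widetilde X$ is defined by the conditions $g_i\in P_Jx_iP_{I_i}$.

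**The hypotheses.** Write $w_i=\gamma_iz_i$, where either $\gamma_i=1$, or $\gamma_i=s_{\alpha_i}$ is a simple reflection and $z_i<w_i$. Put $\mathbf c=\mathbf z_1\cdots\mathbf z_r$. We assume, for every $i$:

- **(H1)** $v_i:=x_iz_ix_{i+1}^{-1}$ lies in $W_J$.
- **(H2)** If $\gamma_i\ne1$, then $\gamma_i$ acts trivially on $\Phi_{I_i}$ and $x_i\gamma_ix_i^{-1}\notin W_J$.

Set
$$d=\#\{i:\gamma_i\neq1\},\qquad e=\sum_i\dim\big(x_i^{-1}U_Jx_i\cap z_iU_\varnothing z_i^{-1}\cap U_\varnothing^-\big).$$
Let $D=\mathbb G_m^d$, with coordinates indexed by those $i$ for which $\gamma_i\ne1$.

**The groups.** Let $L_{\mathbf b}=L_{I_1}^{\dot w_1\cdots\dot w_rF}$. Through the first coordinate, we identify it with the group of tuples $(l_i)\in\prod L_{I_i}$ satisfying $l_i=\dot w_il_{i+1}\dot w_i^{-1}$. It acts on $\widetilde X_{\mathbf x}$ on the right, and $P_J^F$ acts on the left. Define $L_{\mathbf c}$ in the same way using the $\dot z_i$, and put
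$$\Gamma=L_{\mathbf c}\cap x_1^{-1}P_Jx_1,$$
$$S=\Big\{(l,a)\in\prod_i L_{I_i}\times D\ :\ l_i^{-1}\dot w_il_{i+1}\dot w_i^{-1}=\alpha_i^\vee(a_i)\text{ for all }i\Big\}.$$
When $\gamma_i=1$, read $\alpha_i^\vee(a_i)$ as $1$. We check in Step 1 that $S$ is a group containing $L_{\mathbf b}$ and $L_{\mathbf c}$. Let $N=L_{\mathbf b}\cap S^\circ$ and $N'=L_{\mathbf c}\cap S^\circ$ be the stabilisers of its identity component.

**The smaller variety.** Put $K_i=J\cap x_iI_ix_i^{-1}$. The standard parabolic subgroup of $L_J$ of type $K_i$ has unipotent radical $L_J\cap x_iU_{I_i}x_i^{-1}$, and $\Phi^+_{K_i}=\Phi_J\cap x_i\Phi^+_{I_i}$ [Ca, §§2.7–2.8]. Hence $v_i\Phi^+_{K_{i+1}}=\Phi^+_{K_i}$.

Let $Y=\widetilde X_{L_J}(\mathbf K_1,\mathbf v_1\cdots\mathbf v_rF)$ be the resulting Deligne–Lusztig variety of $L_J$, formed with the representatives $\ddot v_i=\dot x_i\dot z_i\dot x_{i+1}^{-1}$. The group $\Gamma$ acts on $Y$ on the right, through conjugation by $\dot x_1$ followed by the projection $P_J\to L_J$.

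**Frobenius.** Let $F'=F^\kappa$ be any power of $F$ that fixes the data, and put $q'=q^\kappa$. This means that $F'$ fixes each $I_i,w_i,\gamma_i,x_i$ and sends $u_{-\alpha_i}(a)$ to $u_{-\alpha_i}(a^{q'})$. If $[G,G]$ is simply connected, the last condition follows from the others by (1). One can then take $F'=F^\delta$, and $F'=F$ in the split case. Our convention is that $F'$ acts on $\Lambda(-n)$ by $q'^{\,n}$; the sign is opposite in [Du1].

### Statement

**Theorem.** *Assume (H1) and (H2). If $x_i\gamma_i>x_i$ for some $i$, then $\widetilde X_{\mathbf x}$ is empty. Otherwise the following hold.*

*(a) For every $\Lambda$,*
$$R\Gamma_c(U_J^F\backslash\widetilde X_{\mathbf x})[2e](e)\ \simeq\ R\Gamma_c(Y)\otimes^{\mathrm L}_{\Lambda\Gamma}R\Gamma_c(S).$$

*(b) There is a natural isomorphism $L_{\mathbf b}/N\simeq L_{\mathbf c}/N'$. If $|L_{\mathbf c}|$ is invertible in $\Lambda$, then*
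$$R\Gamma_c(U_J^F\backslash\widetilde X_{\mathbf x}/N)[2e](e)\ \simeq\ R\Gamma_c(\mathbb G_m^d\times Y)\otimes^{\mathrm L}_{\Lambda\Gamma}\Lambda[L_{\mathbf c}/N'],$$
*where the finite groups act trivially on $\mathbb G_m^d$.*

*These isomorphisms hold in the derived category of $\Lambda$-modules with compatible actions of $L_J^F$, of $L_{\mathbf b}$ in (a) or $L_{\mathbf b}/N$ in (b), and of $F'$.*

### Comparison with Dudas's statement

Part (b) contains [Du1, Theorem 3.11]. Three points need comment.

1. **Hypotheses.** Dudas also assumes that the $x_i$ have equal length, and that $\ell(v_i)=\ell(z_i)$ when $\gamma_i\neq1$. He requires the whole of $x_iW_{I_i}\gamma_ix_i^{-1}$ to avoid $W_J$ when $\gamma_i\ne1$. He has the standing assumption that $[G,G]$ is simply connected. Under that assumption $a$ is determined by $l$, so $S$ is his group $\mathbf S_{\mathbf I,\mathbf b,\mathbf c}$.

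2. **The empty case.** The condition $x_i\gamma_i\le x_i$ is not printed in the arXiv statement, but it is used in the proof of Lemma 3.5 there. It is necessary. For $G=\mathrm{SL}_2$, $r=1$, $I_1=J=\varnothing$, $w_1=\gamma_1=s$ and $x_1=1$, the piece is empty while the right side of (b) is non-zero.

3. **Representatives.** Dudas forms $Y$ with the $\dot v_i$. Lang's theorem in $T^r$ gives $t_i\in T$ with $\dot v_i=t_i^{-1}\ddot v_it_{i+1}$. Right multiplication by $(t_i)$ identifies $Y$ with his variety. Conjugation by $t_1^{-1}\dot x_1$, which is his $n_1$, identifies $\Gamma$ with his group $(P_J\cap{}^{x_1}L_{I_1})^{t(\mathbf v)F}$.

   The action of $F'$ is transported along this identification, and it is the usual action when $n_1$ is $F'$-fixed. This convention is needed in general. In split $\mathrm{SL}_3$ with $p$ odd, take $I_i=J=\varnothing$, $\gamma_i=1$, $(w_1,w_2)=(s_1s_2,s_2s_1)$ and $(x_1,x_2)=(s_1,s_2)$. Then $Y=\{t\in T:t^{-1}F(t)=\dot s_1^2\dot s_2^2\}$ has no $F$-fixed point, whereas the $\dot v_i$ give $T^F$.

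## 3. Standard tools

We use the usual structure theory of parabolic subgroups $P=U\rtimes L$ and $Q$ containing $T$ [Bo, §14; Ca, §2.8]. Their intersection is smooth and equals $(Q\cap U)\rtimes(Q\cap L)$. The group $Q\cap L$ is parabolic in $L$, hence connected. A closed subgroup of $U$ normalised by $T$ is, as a variety, the product of its root subgroups in any order.

We use Lang's theorem in the following form. If $C$ is a connected group and some power of its endomorphism $\phi$ is a Frobenius, then $k\mapsto k^{-1}\phi(k)$ is an étale Galois covering $C\to C$ with group $C^\phi$.

Besides the Künneth formula, we need two properties of the cohomology of quasi-projective varieties; see [SGA4, XVII–XVIII] and [BR, §3].

- **(C1)** Let $f:X\to X'$ be a torsor under a connected unipotent group of dimension $n$. The trace map gives $R\Gamma_c(X)[2n](n)\simeq R\Gamma_c(X')$. This isomorphism depends only on $f$, so it respects all group actions for which $f$ is equivariant.
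- **(C2)** Let a finite group $\Pi$ act on $X$. If the action is free, or if $\Pi$ is a $p$-group, then $R\Gamma_c(X/\Pi)\simeq R\Gamma_c(X)_\Pi$. The subscript denotes the derived coinvariants $-\otimes^{\mathrm L}_{\Lambda\Pi}\Lambda$.

Every group and morphism in §4 is compatible with $F'$. Moreover $F'$ has degree $q'^{\,n}$ on a stable connected group of dimension $n$, which agrees with the twist in (C1). So all the isomorphisms below respect $F'$.

The following lemma is also standard (compare [CGP, Proposition 2.1.8]). We include its proof.

**Lemma 1.** *Let $Q$ and $\hat P=\hat U\rtimes\hat L$ be parabolic subgroups with $T\subset Q\cap\hat L$, and let $\hat U^-$ be the unipotent radical opposite to $\hat U$. If an element of the open cell $\Omega=\hat U\hat L\hat U^-\simeq\hat U\times\hat L\times\hat U^-$ lies in $Q$, then so do its three coordinates.*

*Proof.* The set $Q\cap\Omega$ is open in $Q$, so it is irreducible of dimension $\dim Q$. It contains the closed subset $(Q\cap\hat U)\times(Q\cap\hat L)\times(Q\cap\hat U^-)$. Counting root subgroups shows that this subset also has dimension $\dim Q$. The two sets are therefore equal. ∎

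## 4. Proof of the theorem

We construct a variety $Z$ that maps to both $\widetilde X_{\mathbf x}$ and $Y\times S$. Each of the two maps is composed of a torsor under a finite group and a torsor under a unipotent group.

### Step 0. Reduction to one factor

Replace $G$ by $G^r$, and $F$ by $(g_1,\dots,g_r)\mapsto(g_2,\dots,g_r,F(g_1))$. A power of this endomorphism is again a Frobenius. Replace $J$ by its $r$ copies, and let $F'$ act diagonally.

The tuples $(I_i),(w_i),(\gamma_i),(z_i),(x_i),(v_i)$ become single objects $I,w,\gamma,z,x,v$. The varieties, the finite groups, $S$ and $e$ do not change. We have
$$\dot w=\dot\gamma\dot z,\qquad \ddot v=\dot x\dot zF(\dot x)^{-1}\in L_J.$$
After renumbering, $\gamma=s_1\cdots s_d$ is a product of simple reflections. Their roots $\alpha_1,\dots,\alpha_d$ are orthogonal to one another and to $\Phi_I$, and $z^{-1}\alpha_j>0$ for all $j$. The case $d=0$ is allowed.

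Write
$$P=U\rtimes L\ \text{ for }P_I=U_I\rtimes L_I,\qquad Q=V\rtimes M\ \text{ for }\dot x^{-1}(U_J\rtimes L_J)\dot x.$$
Define
$$\phi(g)=\dot zF(g)\dot z^{-1},\qquad\mathcal L(g)=g^{-1}F(g)\dot z^{-1},$$
so that $\mathcal L(gg')=g'^{-1}\mathcal L(g)\phi(g')$.

The map $\phi$ stabilises $L$. Since $\ddot v\in L_J$, it also stabilises $Q$, $V$ and $M$. As $\mathcal L(\dot x)=\dot x^{-1}\ddot v^{-1}\dot x\in M$, we have $\mathcal L(\dot xQ)\subset Q$ and $\mathcal L(\dot xM)\subset M$. The piece is
$$\widetilde X_x=\{glU\ :\ g\in\dot xQ,\ l\in L,\ \mathcal L(gl)\in U\dot\gamma\,\phi(U)\}.$$

### Step 1. The group $S$

Let $\hat P=\hat U\rtimes\hat L$ be the standard parabolic subgroup of type $\hat I=I\cup\{s_1,\dots,s_d\}$. By orthogonality, $\Phi_{\hat I}=\Phi_I\sqcup\{\pm\alpha_1,\dots,\pm\alpha_d\}$. So the groups
$$A=\prod_jU_{\alpha_j},\qquad A^-=\prod_jU_{-\alpha_j}$$
are normalised by $L$ and centralised by $[L,L]$, and $U=\hat U\rtimes A$.

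Put $u(a)=\prod u_{-\alpha_j}(a_j)$ for $a\in\mathbb A^d$. Put $\alpha^\vee(a)=\prod\alpha_j^\vee(a_j)$ for $a\in D$; this element is central in $L$. Let $\alpha:L\to D$ be the tuple of characters by which $L$ acts on the $U_{\alpha_j}$. For $l\in L$ we have
$$l^{-1}u(a)l=u(\alpha(l)a),\qquad\dot\gamma l\dot\gamma^{-1}=l\,\alpha^\vee(\alpha(l))^{-1},\tag{2}$$
as one checks on $T$ and on $[L,L]$. In this notation,
$$S=\{(l,a)\in L\times D\ :\ l^{-1}\dot\gamma\phi(l)\dot\gamma^{-1}=\alpha^\vee(a)\}.$$
It is a subgroup of $L\times D$ because $\alpha^\vee(D)$ is central in $L$.

Consider the homomorphisms $\pi,\pi':S\to D$ given by $\pi(l,a)=a$ and $\pi'(l,a)=\alpha(l)a$. The kernel of $\pi$ is $L_{\mathbf b}$. By (2), the kernel of $\pi'$ is $L_{\mathbf c}=L^\phi$, embedded by $k\mapsto(k,\alpha(k)^{-1})$.

The map $\pi$ is a base change of the Lang covering of $L$ for $\dot wF$. It is therefore an étale covering, and $\dim S=d$. Since both kernels are finite, both $\pi$ and $\pi'$ map $S^\circ$ onto $D$. Thus $S=S^\circ L_{\mathbf b}=S^\circ L_{\mathbf c}$, and we get
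$$L_{\mathbf b}/N\simeq S/S^\circ\simeq L_{\mathbf c}/N',\qquad S/N\xrightarrow{\ \sim\ }S/S^\circ\times D.\tag{3}$$
The second component of the last map is $\pi$.

**Lemma 2.** *For $l\in L$ and $a\in\mathbb A^d$, we have $l^{-1}u(a)\phi(l)\in A\dot\gamma A$ if and only if $(l,a)\in S$.*

*Proof.* If some $a_j=0$, the element lies in $P_{\hat I\smallsetminus\{s_j\}}$. This group contains $A$ but not $\dot\gamma$, so it does not meet $A\dot\gamma A$.

If $a\in D$, then by (1) the element lies in $Ay\dot\gamma A=AyA^-\dot\gamma$, where
$$y=\alpha^\vee(a)^{-1}\,l^{-1}\dot\gamma\phi(l)\dot\gamma^{-1}\in L.$$
Coordinates on $ULU^-$ are unique, so this double coset equals $A\dot\gamma A$ exactly when $y=1$. ∎

### Step 2. Coordinates on the open cell

The roots of $\phi(U)$ form the set $z\Phi^+\smallsetminus\Phi_I$. Since $z^{-1}$ sends $\Phi_I^+$ and the $\alpha_j$ to positive roots, we have $z\Phi^+\cap\Phi_{\hat I}=\Phi_{\hat I}^+$. Hence
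$$\phi(U)=(\phi(U)\cap\hat U)\cdot A\cdot R,\qquad\text{where }R=\phi(U)\cap\hat U^-.\tag{4}$$
The roots of $R$ form the set $z\Phi^+\cap\Phi^-$, so $\dim(V\cap R)=e$. Since $\hat L$ normalises $\hat U$, we obtain the key identity
$$U\dot\gamma\,\phi(U)=\hat U\cdot A\dot\gamma A\cdot R\ \subset\ \hat U\hat L\hat U^-.$$

Let $E=\{(g,l)\in\dot xQ\times L: glU\in\widetilde X_x\}$. The group $L$ normalises $\hat U$ and $R$. So $(g,l)\in E$ means that $\mathcal L(g)$ lies in $\hat U\cdot lA\dot\gamma A\phi(l)^{-1}\cdot R$. Since $\mathcal L(g)\in Q$, Lemma 1 shows that this is equivalent to
$$\mathcal L(g)=h\mu\rho\quad\text{with}\quad h\in Q\cap\hat U,\quad\mu\in Q\cap\hat L,\quad\rho\in Q\cap R,\quad l^{-1}\mu\,\phi(l)\in A\dot\gamma A.\tag{5}$$
The coordinates $h,\mu,\rho$ are unique and are morphisms on $E$.

By (H2), $\alpha_j$ is not a root of $M$. So exactly one of $\pm\alpha_j$ is a root of $Q$, and it is a root of $V$. If $xs_j>x$, that root is $\alpha_j$. In that case $Q\cap\hat L\subset P_{\hat I\smallsetminus\{s_j\}}$, so the last condition in (5) cannot hold. This proves the assertion about empty pieces.

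From now on, assume $xs_j<x$ for all $j$. Put $H=Q\cap U$ and $C=Q\cap L$. Then
$$A^-\subset V,\qquad Q\cap A=1,\qquad H=Q\cap\hat U,\qquad Q\cap\hat L=A^-\rtimes C,\qquad\Gamma=C^\phi.$$
Write $\mu=u(a)k$, with $a\in\mathbb A^d$ and $k\in C$.

### Step 3. Lang's theorem in $C$

The map $E\to\widetilde X_x$ is a base change of $\dot xQ\to\dot xQP/P$. It is therefore a torsor under $Q\cap P=H\rtimes C$, which acts by
$$(g,l)\cdot h_1k_1=(gh_1k_1,\ k_1^{-1}l).$$

We determine how the coordinate $k$ changes under this action.

- An element $h_1\in H$ replaces $\mathcal L(g)$ by $h_1^{-1}h\mu\rho\,\phi(h_1)$. By (4) and $Q\cap A=1$, we have $\rho\,\phi(h_1)\in Q\cap\phi(U)\subset\hat UR$. So $\mu$, and hence $k$, is unchanged.
- An element $k_1\in C$ replaces $k$ by $k_1^{-1}k\phi(k_1)$, because $L$ normalises $\hat U$, $A^-$ and $R$.

Let $Z\subset E$ be the closed subvariety where $k=1$. It is stable under $H$. By Lang's theorem for $C$, the map $Z/H\to\widetilde X_x$ is a $\Gamma$-torsor. Put $n=\dim H$. Then (C1) and (C2) give
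$$R\Gamma_c(\widetilde X_x)\simeq R\Gamma_c(Z)_\Gamma\,[2n](n).\tag{6}$$

By (5) and Lemma 2,
$$Z\simeq\{(g,\sigma)\in\dot xQ\times S\ :\ \mathcal L(g)\in H\,u(\pi(\sigma))\,(Q\cap R)\}.\tag{7}$$
In this description, $P_J^F$ multiplies $g$ on the left and $L_{\mathbf b}$ multiplies $\sigma$ on the right. By (2), an element $k_1\in\Gamma\subset L_{\mathbf c}\subset S$ acts by $(g,\sigma)\mapsto(gk_1,k_1^{-1}\sigma)$. These three actions commute, and (6) respects the first two.

### Step 4. Lang's theorem in $U_J$

Let $\xi\mapsto\bar\xi$ denote the projection $Q\to M$. Write $g\in\dot xQ=P_J\dot x$ as $g=ym$, with $y\in U_J$ and $m\in L_J\dot x=\dot xM$. Then
$$\mathcal L(g)=\big(m^{-1}\,y^{-1}F(y)\,m\big)\cdot\mathcal L(m)\ \in\ V\rtimes M.$$
By Lang's theorem for $U_J$, the map $g\mapsto(m,\mathcal L(g))$ identifies $U_J^F\backslash\dot xQ$ with
$$\{(m,\xi)\in\dot xM\times Q\ :\ \bar\xi=\mathcal L(m)\}.$$

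In (7) we have $\xi=h\,u(\pi(\sigma))\,\rho$. The middle factor lies in $V$, so the equation $\bar\xi=\mathcal L(m)$ becomes $\bar h\bar\rho=\mathcal L(m)$. This equation determines $\bar h$ and $\bar\rho$. It places no condition on $\sigma$, or on the $V$-components of $h$ and $\rho$. Therefore
$$U_J^F\backslash Z\ \simeq\ Y'\times(V\cap U)\times(V\cap R)\times S,$$
where
$$Y'=\{m\in\dot xM\ :\ \mathcal L(m)\in(M\cap U)(M\cap R)\}.$$

By (4), $(M\cap U)(M\cap R)=(M\cap U)\,\phi(M\cap U)$. Put $m_0=m\dot x^{-1}\in L_J$ and $U_0=L_J\cap\dot xU\dot x^{-1}$. The condition defining $Y'$ then reads
$$m_0^{-1}F(m_0)\in U_0\,\ddot v\,F(U_0).$$
This is the condition defining $Y$, so $Y'/(M\cap U)\simeq Y$.

It follows that the map
$$U_J^F\backslash Z\longrightarrow Y\times S,\qquad(g,\sigma)\longmapsto(m_0U_0,\ \sigma),$$
is a torsor under $(M\cap U)\times(V\cap U)\times(V\cap R)$, a connected unipotent group of dimension $n+e$. Since $m_0$ is the image of $g\dot x^{-1}$ under $P_J\to L_J$, the map is equivariant for $L_J^F$, $\Gamma$ and $L_{\mathbf b}$. Hence
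$$R\Gamma_c(Z)_{U_J^F}\,[2n+2e](n+e)\simeq R\Gamma_c(Y\times S).\tag{8}$$

Take $U_J^F$-coinvariants in (6) and $\Gamma$-coinvariants in (8). With the Künneth formula, this gives
$$R\Gamma_c(U_J^F\backslash\widetilde X_x)[2e](e)\simeq R\Gamma_c(Y\times S)_\Gamma\simeq R\Gamma_c(Y)\otimes^{\mathrm L}_{\Lambda\Gamma}R\Gamma_c(S).$$
This proves (a).

### Step 5. The quotient by $N$

The group isomorphism in (b) was obtained in (3). The group $N$ acts freely on $\widetilde X_x$ and on $S$. By (C2), taking $N$-coinvariants in (a) gives
$$R\Gamma_c(U_J^F\backslash\widetilde X_x/N)[2e](e)\simeq R\Gamma_c(Y)\otimes^{\mathrm L}_{\Lambda\Gamma}R\Gamma_c(S/N).\tag{9}$$

By (3), $S/N\simeq L_{\mathbf c}/N'\times D$. The group $L_{\mathbf b}/N$ acts only on the first factor, by right translation. An element $k\in\Gamma$ acts on the first factor by left translation, and on $D$ by multiplication by $\alpha(k)^{-1}$.

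Let $\nu=|\alpha(\Gamma)|$. This integer divides $|L_{\mathbf c}|$, so it is invertible in $\Lambda$. The finite morphism $D\to D$, $a\mapsto a^\nu$, commutes with $F'$. It is $\Gamma$-equivariant if the target is given the trivial action.

On each factor $\mathbb G_m$, this morphism acts by $1$ on $H^1_c$ and by $\nu$ on $H^2_c$. So it induces a quasi-isomorphism on $R\Gamma_c(D)$. We obtain an equivariant isomorphism
$$R\Gamma_c(S/N)\simeq\Lambda[L_{\mathbf c}/N']\otimes_\Lambda R\Gamma_c(\mathbb G_m^d),$$
in which the finite groups act trivially on $\mathbb G_m^d$. Substituting this into (9) proves (b). ∎

## 5. A consequence

Removing the hypothesis that the $x_i$ have equal length makes the theorem exhaustive for ordinary Deligne–Lusztig varieties.

**Corollary.** *Suppose that all $I_i$ are empty. Write an arbitrary positive braid $\mathbf b$ with every $w_i$ a simple reflection. Then each non-empty piece satisfies (H1) and (H2) for suitable $\gamma_i$. Consequently, for every $\Lambda$, the complex $R\Gamma_c(U_J^F\backslash\widetilde X)$ is an iterated extension of the complexes*
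$$R\Gamma_c(Y)\otimes^{\mathrm L}_{\Lambda\Gamma}R\Gamma_c(S)[-2e](-e)$$
*attached to its non-empty pieces.*

*Proof.* If $\widetilde X_{\mathbf x}$ is non-empty, then $P_Jx_{i+1}B$ meets
$$P_Jx_iBw_iB\ \subset\ P_Jx_iw_iB\ \cup\ P_Jx_iB.$$
If $W_Jx_{i+1}=W_Jx_iw_i$, take $\gamma_i=1$. Otherwise $x_{i+1}=x_i$ and $x_iw_ix_i^{-1}\notin W_J$, and we take $\gamma_i=w_i$.

Finally, the $P_J^r$-orbits on $(G/B)^r$ can be ordered so that their partial unions are closed. The resulting open–closed triangles give the iterated extension. ∎
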